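\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{keywords}{Key words and phrases}
\newtheorem*{subject}{Mathematical subject classification (2020)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\red}{\rightsquigarrow}

\title{Regular mappings from spheres to classical groups:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
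We give a short, self-contained proof of Banecki's theorem that all homotopy classes of mappings from a sphere to an orthogonal or a unitary group have regular representatives. The proof rests on linear algebra and the Stone--Weierstrass theorem, and it requires no knowledge of the homotopy groups involved. It covers the compact symplectic groups as well.
\end{abstract}

\begin{keywords}
Regular map, homotopy class, unit sphere, classical group, Cayley transform, Clifford module.
\end{keywords}

\begin{subject}
14P05, 14P25, 55R45.
\end{subject}

\section{Introduction}
We use the terms \emph{real affine variety} and \emph{regular mapping} in the sense of \cite{BCR}. Thus a mapping between real algebraic sets is regular if its coordinates are quotients of real polynomials whose denominators have no zeros on the source.

Bochnak and Kucharz conjectured that mappings from a sphere to a homogeneous space of a linear real algebraic group can always be approximated by regular ones \cite[Conjecture I]{BK}. The problem is open already for mappings between spheres (see \cite{Ban26}). For the orthogonal and unitary groups it was solved by Banecki \cite[Theorem 1.5]{Ban}, who deduced from this the case of mappings into $\s^3$ and $\s^7$. Our purpose is to give a simpler proof of his theorem. We first fix some notation.

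The symbol $\s^n$ stands for the unit sphere in $\R^{n+1}$, and $\F$ for any one of $\R$, $\C$, $\mathbb H$. We let $G(k)$ be the group of $k\times k$ matrices $g$ over $\F$ with $g^*g=1$. It is a real affine variety, equal to $\Or(k)$, $\U(k)$ or $\Symp(k)$ respectively. Block diagonal sums are denoted by $\oplus$, and the identity matrix of size $l$ by $1_l$.

\begin{thm}\label{main}
Let $G$ be one of the groups $\Or(k)$, $\SO(k)$, $\U(k)$, $\SU(k)$, $\Symp(k)$, where $k\geq 1$, and let $n\geq 0$. Then each continuous mapping $f:\s^n\to G$ is a uniform limit of regular mappings. In particular, $f$ is homotopic to a regular mapping.
\end{thm}

The proof in \cite{Ban} starts with the case of large $k$. There it relies on the Bott periodicity theorem, on Baum's representatives of the generators of the stable groups $\pi_n(\SO)$ \cite{Baum}, and on \cite[Propositions 5.7 and 6.1, Theorem 6.2]{BK}. It then applies the approximation theorem \cite[Theorem 1.1]{BK} and descends to small $k$ along a chain of retractions, constructed separately over $\R$ and over $\C$.

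We keep Banecki's idea of approximating in a larger group and then retracting, but we use none of these results. The approximation and the retraction each come from a single matrix formula (Section \ref{prelim}). The case of large $k$ is settled by deforming the given mapping directly, one variable at a time, until it becomes linear:

\begin{thm}\label{stable}
For each continuous mapping $f:\s^n\to G(k)$ there is $l\geq 0$ such that $f\oplus 1_l:\s^n\to G(k+l)$ is homotopic to the restriction of an $\R$-linear matrix-valued mapping on $\R^{n+1}$.
\end{thm}

No homotopy group is computed along the way, and the argument does not depend on $\F$ or on the residue of $n$ modulo $8$.

The statement of Theorem \ref{stable} is classical. It is essentially the surjectivity part of the theorem of Atiyah, Bott and Shapiro \cite[Theorem 11.5]{ABS}, which they derived from periodicity. A direct approach through Morse theory is described in \cite{EH}. Our proof follows the pattern introduced by Atiyah and Bott \cite{AB}: approximate by a polynomial, lower its degree, separate the spectrum. That pattern was carried over to the real case, by means of Clifford algebras, by Wood \cite{Wood} and Karoubi \cite{Kar}. The version below is short because only surjectivity is needed, and because every step is performed on self-adjoint matrices in a way that preserves the Clifford relations already obtained.

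\section{Preliminaries}\label{prelim}
Matrices over $\F$ can be regarded as real matrices, so inversion is a regular mapping by Cramer's rule.

The first observation is a special case of \cite[Theorem 1.1]{BK}. The Cayley transform is used there too \cite[Example 2.5]{BK}, and for our groups nothing else is required.

\begin{obs}\label{cayley}
A continuous mapping $\s^n\to G(k)$ which is homotopic to a regular mapping is a uniform limit of regular mappings.
\begin{proof}
The continuous mappings $\s^n\to G(k)$ form a topological group under pointwise multiplication and uniform convergence. The regular ones form a subgroup, and hence so does their closure $\Gamma$.

The formula $\kappa(a):=(1-a)(1+a)^{-1}$ defines mutually inverse regular mappings between the real vector space $\{a:a^*=-a\}$ and the set of those $u\in G(k)$ for which $1+u$ is invertible. Let $u:\s^n\to G(k)$ be continuous with $\|u-1\|<2$. By the Stone--Weierstrass theorem, $\kappa\circ u$ is a uniform limit of polynomial mappings $a_j$ with $a_j^*=-a_j$. The regular mappings $\kappa\circ a_j$ then converge uniformly to $u$.

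Thus the subgroup $\Gamma$ contains a neighbourhood of the identity, so it is open as well as closed. A homotopy is a path in the group of continuous mappings, and therefore cannot leave $\Gamma$.
\end{proof}
\end{obs}

The second formula is a version of the Liv\v{s}ic characteristic function; see \cite{Ner}.

\begin{obs}\label{schur}
Write the elements of $G(k+l)$ as $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, with $a$ of size $k\times k$. On the Zariski open set where $1+d$ is invertible, the formula
\begin{equation*}
r(g):=a-b(1+d)^{-1}c
\end{equation*}
defines a regular mapping into $G(k)$, and $r(h\oplus 1_l)=h$ for all $h\in G(k)$.
\begin{proof}
Given $v\in\F^k$, put $w:=-(1+d)^{-1}cv$. Then $g(v,w)=(r(g)v,-w)$. Since $g$ is an isometry, $|r(g)v|=|v|$. The last assertion is clear.
\end{proof}
\end{obs}

\section{Linearisation of homotopy classes}
\begin{defi}
A \emph{module} is a finite-dimensional inner product space $V$ over $\F$ together with self-adjoint operators $e_1,\dots,e_p$, called its \emph{generators}, such that $e_i^2=1$ and $e_ie_j=-e_je_i$ for $i\neq j$. We denote by $S(V)$ the real vector space of self-adjoint operators on $V$ which anticommute with all the generators, and by $S^\times(V)$ the set of its invertible elements.

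Put $I:=[-1,1]$. A continuous mapping $A:I^m\to S(V)$ is \emph{admissible} if it is invertible at each point of $\partial I^m$. We write $A\simeq B$ if $A$ and $B$ are homotopic through admissible mappings. We write $A\red B$ if $A\oplus c\simeq B$ for some module $V'$ with $p$ generators and some constant $c\in S^\times(V')$.
\end{defi}

Here the generators act diagonally on direct sums, and $\partial I^0=\emptyset$. The relation $\red$ is transitive.

In the next three lemmas $m\geq1$, and points of $I^m$ are written as $(y,t)$ with $y\in I^{m-1}$. Our goal is to split off the variable $t$ as the coefficient of a new generator. We begin with the two faces $t=\pm1$.

\begin{lem}\label{ends}
If $A$ is admissible, then $A\red B$, where $B(y,\pm1)=\pm e$ for a constant operator $e$ with $e^2=1$.
\begin{proof}
Each $a\in S^\times(V)$ is joined in $S^\times(V)$ to an involution by the path $a(a^2)^{-s/2}$, $0\leq s\leq1$. Choose involutions $a$ and $b$ in the path components of $A(0,1)$ and $A(0,-1)$ respectively. The operator $(a+b)^2$ commutes with $a$, $b$ and the generators, so its kernel $V_0$ and the complement $V_1:=V_0^\perp$ are invariant under all of them. Write accordingly $a=a_0\oplus a_1$ and $b=(-a_0)\oplus b_1$. The segment from $a_1$ to $b_1$ lies in $S^\times(V_1)$, because
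\begin{equation*}
\big((1-s)a_1+sb_1\big)^2=\tfrac14(a_1+b_1)^2+\big(s-\tfrac12\big)^2(a_1-b_1)^2>0.
\end{equation*}

Add to $A$ the constant summand $-a_1$. The face $t=1$ is now mapped into the path component of $e:=a_0\oplus a_1\oplus(-a_1)$. The face $t=-1$ is mapped into that of $(-a_0)\oplus a_1\oplus(-a_1)$, and this operator is joined to $-e$ by the path
\begin{equation*}
(-a_0)\oplus\begin{pmatrix}a_1\cos\theta&a_1\sin\theta\\a_1\sin\theta&-a_1\cos\theta\end{pmatrix},\qquad 0\leq\theta\leq\pi.
\end{equation*}
The two faces are disjoint and contractible, so on them the mapping can be deformed through invertible operators to the constants $\pm e$. By the homotopy extension property, this deformation extends first to $\partial I^m$ with invertible values, and then to $I^m$.
\end{proof}
\end{lem}

From now on we allow $t$ to be any real number, and we put
\begin{equation*}
Z:=\{(y,t)\in I^{m-1}\times\R:\ y\in\partial I^{m-1}\text{ or }|t|\geq1\}\supset\partial I^m.
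\end{equation*}

\begin{lem}\label{pencil}
If $A$ is admissible, then $A\red tE+K(y)$, where $E$ is constant, $E^2=1$, and $tE+K(y)$ is invertible on $Z$.
\begin{proof}
By Lemma \ref{ends} we may assume that $A(y,\pm1)=\pm e$. Set $A(y,t):=te$ for $|t|\geq1$. Then $A$ is invertible on $Z$ with bounded inverse, and $A-te$ extends continuously to the compact space $I^{m-1}\times(\R\cup\{\infty\})$. The functions $q(y,t)/(1+t^2)^N$, where $N\geq0$ and $q$ is a real polynomial of degree at most $2N$ in $t$, form a unital algebra which separates the points of this space. By the Stone--Weierstrass theorem, applied to the coordinates of $A-te$ in $S(V)$, we can approximate $A$ uniformly by $P/(1+t^2)^N$, where
\begin{equation*}
P(y,t)=t^{2N+1}e+\sum_{j=0}^{2N}t^jP_j(y),\qquad P_j(y)\in S(V).
\end{equation*}
For a close approximation, the segment from $A$ to $P/(1+t^2)^N$ is invertible on $Z$. The positive denominator can be deformed to $1$. Hence $A\simeq P$, and $P$ is invertible on $Z$.

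To lower the degree we use Lagrange multipliers; the result will be a symmetric block Kronecker pencil in the terminology of \cite{FPS}. Suppose that $T$ is surjective, $H$ is self-adjoint, and the form $\langle v,Hv\rangle$ is nondegenerate on $\ker T$. Then
\begin{equation*}
Q(H,T):=\begin{pmatrix}H&T^*\\T&0\end{pmatrix}
\end{equation*}
is invertible. Indeed, if $Hv+T^*w=0$ and $Tv=0$, then $v\in\ker T$ and $Hv\perp\ker T$. So $v=0$, and then $w=0$ because $T^*$ is injective.

For $\tau\in\R$ define a surjection $T_\tau:V^{N+1}\to V^N$ by
\begin{equation*}
T_\tau(v_0,\dots,v_N):=\big(e(v_j-\tau v_{j-1})\big)_{j=1}^N.
\end{equation*}
Its kernel consists of the vectors $(v,\tau v,\dots,\tau^Nv)$ with $v\in V$. Consider two self-adjoint operators on $V^{N+1}$, both depending on $(y,t)$. The first is $H_0:=P\oplus0$. The second, $H_1$, is block tridiagonal, with $P_0,P_2,\dots,P_{2N-2},P_{2N}+te$ on the main diagonal and $\frac12P_1,\frac12P_3,\dots,\frac12P_{2N-1}$ on each of the two adjacent diagonals.

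The form of $H_0$ restricts to $\langle v,Pv\rangle$ on $\ker T_\tau$ for every $\tau$. The form of $H_1$ restricts to $\langle v,Pv\rangle$ on $\ker T_t$. Therefore the two consecutive homotopies
\begin{equation*}
Q(H_0,T_{st})\qquad\text{and}\qquad Q\big((1-s)H_0+sH_1,\,T_t\big),\qquad 0\leq s\leq1,
\end{equation*}
are invertible on $Z$. They take values in $S(V^{2N+1})$, since all their blocks lie in $S(V)$. The initial mapping $Q(H_0,T_0)$ is the direct sum of $P$ and an invertible constant. The final mapping $Q(H_1,T_t)$ has the form $tE+K(y)$, where
\begin{multline*}
E(v_0,\dots,v_N;\,w_1,\dots,w_N)\\
=(-ew_1,\dots,-ew_N,ev_N;\,-ev_0,\dots,-ev_{N-1}).
\end{multline*}
Since $e^2=1$, we have $E^2=1$.
\end{proof}
\end{lem}

\begin{lem}\label{anti}
Let $tE+K(y)$ be as in Lemma \ref{pencil}. Then $tE+K(y)\simeq tE+B(y)$, where $B(y)$ anticommutes with $E$ for all $y\in I^{m-1}$.
\begin{proof}
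Denote again by $V$ the module on which $E$ and $K$ act. For $y\in\partial I^{m-1}$ the operator $tE+K=E(t+EK)$ is invertible for all real $t$. In other words,
\begin{equation}\tag{$*$}\label{star}
EK\text{ has no real eigenvalue},
\end{equation}
where eigenvalues are those of the underlying real operator. We first deform $K$ on $\partial I^{m-1}$, within $S(V)$ and preserving \eqref{star}.

Let $\varphi$ be the function equal to $i$ on the upper half-plane and to $-i$ on the lower one. Put $J:=\varphi(EK)$, so that $J^2=-1$. By the Cauchy integral formula, $J$ depends continuously on $y$. Since $\varphi(\bar z)=\overline{\varphi(z)}$, for each $y$ the operator $J$ is a polynomial in $EK$ with real coefficients. Each $E(EK)^j$ is a palindromic product of an odd number of factors $E$ and $K$, so it lies in $S(V)$. Hence $M:=EJ\in S(V)$. The segment from $K$ to $M$ preserves \eqref{star}, because the eigenvalues of $(1-s)EK+sJ$ are the non-real numbers $(1-s)z+s\varphi(z)$, with $z$ an eigenvalue of $EK$.

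From $(EM)^2=-1$ we get $EME=-M^{-1}$. Continue along the path $M+sM^{-1}$, $0\leq s\leq1$, which lies in $S(V)$. It preserves \eqref{star}, because
\begin{equation*}
\big(E(M+sM^{-1})\big)^2=-(1+s^2+sM^2+sM^{-2})<0.
\end{equation*}
Its endpoint $M+M^{-1}$ anticommutes with $E$.

Now pass to the whole cube. Any mapping $F:\partial I^{m-1}\to S(V)$ has a conical extension to $I^{m-1}$, given by $F(0):=0$ and $F(\rho y):=\rho F(y)$ for $y\in\partial I^{m-1}$, $0\leq\rho\leq1$. Join $K$ by a segment to the conical extension of its boundary values, and then follow the conical extension of the deformation above. This gives a homotopy $K_s:I^{m-1}\to S(V)$ which satisfies \eqref{star} on the boundary, starts at $K_0=K$, and ends at a mapping $K_1$ anticommuting with $E$. Choose $\varepsilon\in(0,1]$ with $\varepsilon\|K_s(y)\|<1$ for all $s$ and $y$. Then
\begin{equation*}
tE+K\simeq tE+\varepsilon K\simeq tE+\varepsilon K_1.
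\end{equation*}
The first homotopy is $tE+\delta K=\delta\big((t/\delta)E+K\big)$ for $\varepsilon\leq\delta\leq1$, which is invertible on $Z$. The second is $tE+\varepsilon K_s$. It is invertible for $y\in\partial I^{m-1}$ by \eqref{star}, and for $t=\pm1$ by the choice of $\varepsilon$.
\end{proof}
\end{lem}

\begin{prop}\label{linear}
Let $V$ be a module and let $A:I^m\to S(V)$ be admissible, where $m\geq0$. Then $A\red L$, where $L(x)$ is $\R$-linear in $x$ and $L(x)^2=|x|^2$.
\begin{proof}
We use induction on $m$, for all numbers of generators at once. If $m=0$, the boundary is empty and $A\simeq0$.

Let $m\geq1$. By Lemmas \ref{pencil} and \ref{anti} we may assume that $A=tE+B(y)$, where $E^2=1$ and $B(y)$ anticommutes with $E$. Adjoin $E$ to the generators of $V$. Then $B=A(\cdot,0)$ is an admissible mapping on $I^{m-1}$ for this new module. The inductive hypothesis provides a module $V'$, whose last generator we call $E'$, a constant $c\in S^\times(V')$, and an admissible homotopy $B_s$ from $B\oplus c$ to a linear mapping $B_1$ with $B_1(y)^2=|y|^2$. Put
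\begin{equation*}
A_s(y,t):=t(E\oplus E')+B_s(y).
\end{equation*}
The two terms anticommute, so $A_s^2=t^2+B_s^2$. Hence, after forgetting the last generator, $A_s$ is an admissible homotopy on $I^m$. It ends at a linear mapping $L:=A_1$ with $L^2=t^2+|y|^2$, and it starts at $A\oplus(tE'+c)$. Finally $tE'+c\simeq c$, since $(stE'+c)^2=s^2t^2+c^2>0$ for all $s$. Thus $A\oplus c\simeq L$.
\end{proof}
\end{prop}

\section{Mappings into the classical groups}
\begin{proof}[Proof of Theorem \ref{stable}]
Consider modules $V$ with a single generator $e_1$, and let $V^\pm$ be its eigenspaces. An element of $S(V)$ is determined by its block $V^+\to V^-$, and it is invertible exactly when this block is. Take $V:=\F^k\oplus\F^k$ with $e_1:=1_k\oplus(-1_k)$, and define an admissible mapping on $I^{n+1}$ by
\begin{equation*}
A(x):=|x|\begin{pmatrix}0&f(x/|x|)^*\\f(x/|x|)&0\end{pmatrix},\qquad A(0):=0.
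\end{equation*}
By Proposition \ref{linear} we have $A\oplus c\simeq L$ with $c\in S^\times(V')$. The two eigenspaces in $V'$ have the same dimension $l$, because $c$ is invertible. Choose orthonormal bases in them, and let $c_0$ and $\lambda(x)$ be the blocks of $c$ and $L(x)$.

On $\partial I^{n+1}$ we obtain a homotopy, through invertible matrices of size $k+l$, from $\big(|x|f(x/|x|)\big)\oplus c_0$ to $\lambda(x)$. Here $\lambda$ is linear and $\lambda(x)^*\lambda(x)=|x|^2$. Compose this homotopy with the retraction $g\mapsto g(g^*g)^{-1/2}$ onto $G(k+l)$, and identify $\partial I^{n+1}$ with $\s^n$ radially. The result is a homotopy in $G(k+l)$ from $f\oplus u$ to $\lambda|_{\s^n}$, where $u\in G(l)$ is constant. It remains to multiply by $1_k\oplus u^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $G=G(k)$. By Theorem \ref{stable} and Observation \ref{cayley}, for some $l$ there are regular mappings $g_j:\s^n\to G(k+l)$ converging uniformly to $f\oplus1_l$. By Observation \ref{schur}, the mappings $f_j:=r\circ g_j:\s^n\to G(k)$ are defined and regular for large $j$, and they converge uniformly to $f$.

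If $f$ takes values in $\SO(k)$, then so does $f_j$ for large $j$, because $\SO(k)$ is open in $\Or(k)$. If $f$ takes values in $\SU(k)$, then, as in \cite{Ban}, we divide the first column of $f_j:\s^n\to\U(k)$ by $\det f_j$. This gives regular mappings into $\SU(k)$ which still converge to $f$.

In every case $G$ is a compact manifold, so all sufficiently close approximations of $f$ are homotopic to $f$.
\end{proof}

\end{document}
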